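\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Computing $1/\sqrt2$-EFX Allocations in Strongly Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the efficient computation of approximately fair allocations of indivisible goods under additive valuations. Our criterion is envy-freeness up to any good (EFX), for which exact existence is still open. For several years the best general guarantee was $0.618$, and a factor of $2/3$ required extra assumptions, such as agreement on the most valuable items. Very recently, Prakash HV gave a strongly polynomial algorithm with a factor of $0.6477$, and then announced that $1/\sqrt2$-EFX allocations always exist. Our main result is a deterministic, strongly polynomial algorithm that computes a complete $1/\sqrt2$-EFX allocation, where $1/\sqrt2\approx0.7071$, for any number of agents and arbitrary additive valuations. The proof is short and self-contained. It rests on a completion framework that, unlike envy cycle elimination, can start from a partial allocation whose leftover goods are still very valuable to many agents.
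\end{abstract}

\section{Introduction}

When goods are indivisible, some envy between the agents may be unavoidable. The notion of EFX \cite{CKM} asks that this envy vanish after the removal of any one good from the envied bundle. It is not known whether such allocations always exist for four or more agents with additive valuations. Much effort has therefore gone into $\alpha$-EFX allocations, where the comparisons need only hold up to a factor $\alpha$.

Most algorithms for this problem have two stages. They first build a partial allocation in which every leftover good is small for every agent, and then they assign the leftover goods by envy cycle elimination. This yields the factor $\phi-1\approx0.618$ of \cite{AMN,FHL}. Markakis and Santorinaios \cite{MS} used the same scheme to reach $2/3$ when the agents agree on the set of the top $n$ items. They asked for the best factor attainable in polynomial time without such assumptions, and this is the question we address.

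\subsection{Contribution}

\begin{theorem}\label{thm:main}
For any number of agents with nonnegative additive valuations, a complete $1/\sqrt2$-EFX allocation can be computed in strongly polynomial time.
\end{theorem}

The theorem removes the ordinal assumption from the $2/3$-approximation of \cite{MS}, while also improving its factor. To our knowledge, the best previous polynomial time guarantee for general instances is the factor $0.6477$ in the first version of \cite{HV}.

We stress that we do not improve the best \emph{existential} factor. A revision of \cite{HV} announces in its title that $1/\sqrt2$-EFX allocations exist, and priority for that statement belongs to it. Our claim is the strongly polynomial algorithm. Only the first version of \cite{HV} was available to us, so we cannot compare our method with that of the revision, or exclude an overlap with it.

Our proof has two parts. In Section \ref{sec:completion} we give a completion framework that handles large leftover goods in two ways. Some agents keep a small bundle to which they can add a large good, and they trade it only for a much better bundle. Other agents may accept a loss, in exchange for a reservation on their favorite leftover good. In Section \ref{sec:seed} we show that a suitable starting point for the framework can always be found with four local rules.

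\subsection{Related work}

Exact EFX allocations exist for two agents and for additive agents with a common ranking \cite{PR}, as well as for three additive agents \cite{CGM}. They need not exist for submodular valuations \cite{AMM}. Approximate EFX was introduced in \cite{PR}, with a factor of $1/2$. Apart from \cite{MS}, the factor $2/3$ was obtained for up to seven agents and for some restricted valuations in \cite{AFS}, and for eight agents in \cite{FKW}.

We use several earlier ideas. Letting an agent exchange her bundle for a minimal envied set of leftover goods comes from the work on EFX with charity \cite{CKMS}. Starting from bundles of size at most two, and limiting the number of large leftover goods per agent through exchanges that may lose value, is due to \cite{AFS}. The closest work is the first version of \cite{HV}. It rescales a maximum-product matching, arranges that each agent has at most one exceptional leftover good, and generalizes envy cycle elimination so that utilities may decrease and goods may be taken back. Our completion stage shares the last two features, but we use no matching or rescaling. Finally, our running time analysis uses a weak form of a lemma of Goemans on geometric sequences of subset sums (see \cite{Rad}), which we prove where it is needed.

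\section{Model and Preliminaries}

There is a set $N$ of $n$ agents and a set $M$ of $m$ goods. Each agent $i$ has a nonnegative additive valuation $v_i$. A partial allocation is a tuple $(A_1,\dots,A_n)$ of disjoint, possibly empty, bundles. It is complete if the bundles cover $M$. We assume $m>n$, since otherwise we can give at most one good to each agent. We write $S+g$ for $S\cup\{g\}$ and $S-g$ for $S\setminus\{g\}$.

\subsection{Basic definitions}

\begin{definition}[$\alpha$-EFX]
An allocation is $\alpha$-EFX if $v_i(A_i)\ge\alpha\, v_i(A_j-g)$ for all agents $i,j$ and all $g\in A_j$, including goods of value zero.
\end{definition}

From now on we fix
\[
\beta=\sqrt2,\qquad \alpha=1/\beta,\qquad \delta=\beta-1 .
\]
We will use the identities
\begin{equation}\label{eq:id}
(1+\alpha)\beta\delta=1,\qquad \beta(1-\delta)=2\delta,\qquad 1-2\delta=\delta^2 .
\end{equation}

\subsection{Envy cycle elimination}

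The procedure of \cite{LMMS} repeatedly adds a leftover good to a bundle that nobody envies. If every bundle is envied, it finds a cycle of agents, each envying the next, and passes the bundles along the cycle. The procedure preserves $\alpha$-EFX provided that
\begin{equation}\label{eq:small}
v_i(g)\le\delta\, v_i(A_i)\quad\text{for every agent $i$ and every leftover good $g$.}
\end{equation}
This is the framework of \cite{FHL,MS}. The next section replaces \eqref{eq:small} with conditions that can always be met.

\section{A general completion framework}\label{sec:completion}

\subsection{Seeds}

Let $(H_1,\dots,H_n)$ be a partial allocation, and let $P$ be its set of leftover goods. For each agent $i$, fix a favorite good $c_i\in P$. Let $\gamma_i=v_i(c_i)$, and let $\eta_i$ be her largest value for a good in $P-c_i$. Each of these numbers is zero if the corresponding good does not exist.

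\begin{definition}[Seed]\label{def:seed}
A seed consists of a partial allocation with $|H_i|\le2$ for all $i$, a level $y_i\ge0$ for each agent, and a set $O\subseteq N$ of open agents with a linear order $\preceq$, such that:
\begin{itemize}
\item[(F1)] For every agent $i$, we have $v_i(H_i)\ge y_i$ and $\gamma_i+\alpha\eta_i\le y_i$.
\item[(F2)] If $|H_k|=2$ and $x\in H_k$, then $v_i(x)\le y_i$ for all $i\in N$.
\item[(F3)] If $i\notin O$, then $v_i(H_i)\ge\beta y_i$ or $\gamma_i\le\delta\, v_i(H_i)$.
\item[(F4)] If $k\in O$, then $v_i(H_k)\le\beta y_i$ for all $i\in N$.
\item[(F5)] If $k\preceq i$ are open and $|H_k|=2$, then $v_i(x)+v_i(g)\le\beta\, v_i(H_i)$ for all $x\in H_k$ and $g\in P$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:completion}
Given a seed, Algorithm \ref{alg:complete} computes a complete $\alpha$-EFX allocation with $O(n^4m^4\log m)$ arithmetic operations and comparisons.
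\end{theorem}

If $P=\emptyset$, the seed is already EFX by (F1) and (F2), so we assume $P\ne\emptyset$. The objects $H_i,P,c_i,\gamma_i,\eta_i,y_i$ stay fixed throughout this section. We call the sets $H_i$ \emph{cores}. Cores may change hands, but they are never split.

\subsection{The algorithm}

Besides the current allocation $(A_1,\dots,A_n)$, we maintain two numbers for each agent. Her \emph{guarantee} $u_i$ is a lower bound on the value of her bundle. Her \emph{threshold} $t_i$ is the value above which she is always ready to take another bundle. We write
\[
r_i=\beta t_i-\gamma_i .
\]
Each agent is in one of three states.
\begin{itemize}
\item A \emph{waiting} agent still holds her own core. She has $t_i=\beta y_i$ and $u_i=v_i(H_i)+\kappa_i$, where $\kappa_i\ge0$ is the value of an extra good that she has picked.
\item An \emph{active} agent has $u_i=t_i$.
\item A \emph{lowered} agent has $u_i=r_i$. She stands in a queue $Q(c_i)$ for her favorite good. She also has a \emph{reserve} $R_i$, which is the bundle she will take if that good becomes available when she is first in the queue.
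\end{itemize}
To \emph{activate} agent $i$ means to set $t_i=u_i=v_i(A_i)$, make her active, and remove her from her queue if she is in one. We also apply this to agents who are already active. An activation will always strictly increase $t_i$.

Given an unallocated good $g$, let
\[
W=\{i\text{ waiting}: v_i(g)>\kappa_i\},\qquad
L=\{i\text{ active}: c_i=g\text{ and }\gamma_i>\delta t_i\}.
\]
Set $\tau_i=r_i$ for $i\in L$ and $\tau_i=t_i$ for $i\notin L$. Note that $r_i<t_i$ for $i\in L$. Agent $i$ \emph{blocks} a set $S$ if $v_i(S)>\tau_i$. Any agent may block a bundle, including its owner.

\begin{algorithm}
\caption{Completing a seed}\label{alg:complete}
\begin{algorithmic}[1]
\State Set $A_i=H_i$ for all $i$, and let all queues be empty
\State Make each $i\in O$ waiting with $\kappa_i=0$, and each $i\notin O$ active with $t_i=v_i(H_i)$
\While{some good $g$ is unallocated}
\If{$Q(g)$ is nonempty} \Comment{Step 1}
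\State For the first agent $j$ of $Q(g)$, set $A_j=R_j$ and activate $j$
\ElsIf{$W\ne\emptyset$} \Comment{Step 2}
\State For the $\preceq$-first agent $k$ of $W$, set $A_k=H_k+g$ and $\kappa_k=v_k(g)$
\State Activate $k$ if $v_k(A_k)>t_k$
\ElsIf{some bundle is blocked by no agent} \Comment{Step 3}
\State Add $g$ to that bundle
\Else \Comment{Step 4}
\State Perform the exchange described below
\EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

Whenever a bundle is replaced, any goods that are left out become unallocated again.

\paragraph{The exchange in Step 4.} We first assign a \emph{claimant} to each of the $n$ bundles. A bundle $B$ is \emph{ordinary} if $v_i(B)>t_i$ for some $i$, and its claimant is any such agent. Otherwise $B$ is \emph{special}. For a special bundle, let $S_B$ be an inclusion-minimal blocked set among the subsets of $B$ that contain its core. The claimant of $B$ is any agent who blocks $S_B$, and she necessarily belongs to $L$. We also define
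\[
Z_B=\begin{cases}
S_B+g&\text{if $S_B$ is the core,}\\
S_B-h+g&\text{otherwise, for an arbitrary $h\in S_B$ outside the core.}
\end{cases}
\]
Draw an edge from the claimant of each bundle to its owner. Every agent has an incoming edge, so there is a simple cycle, possibly a loop. On this cycle each agent claims the bundle of her successor.

If all bundles on the cycle are ordinary, each agent on it takes the bundle she claims and is activated. We call this a \emph{rotation}.

Otherwise, let $j_1,\dots,j_q$ be the agents who claim the special bundles of the cycle, listed in cyclic order. Let $B_s$ be the bundle of the cycle claimed by $j_s$, and write $S_s$ and $Z_s$ for $S_{B_s}$ and $Z_{B_s}$. A pair of indices $a<b$ is a \emph{conflict} if
\[
v_{j_b}(Z_a)>\beta r_{j_b}.
\]
\begin{itemize}
\item If there is no conflict, the participants are all agents on the cycle. Agent $j_1$ takes $Z_1$ and is activated. We set $I=\{2,\dots,q\}$.
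\item Otherwise, choose a conflict with $b-a$ minimum. The participants are the agents on the cycle from the owner of $B_a$ up to $j_b$. Agent $j_b$ takes $Z_a$ and is activated. We set $I=\{a+1,\dots,b-1\}$.
\end{itemize}
In both cases, each agent $j_s$ with $s\in I$ takes $S_s$ and becomes lowered, with reserve $Z_s$ and with her threshold unchanged. These agents form the queue $Q(g)$, in increasing order of $s$. Every other participant takes the ordinary bundle she claims and is activated. Thus each participant's old bundle, or a part of it containing its core, goes to exactly one participant, and $g$ is assigned exactly once.

\subsection{Correctness}

A set $T$ is \emph{light} for agent $i$ if
\begin{align}
v_i(T)&\le\beta u_i,\quad\text{and}\label{eq:l1}\\
v_i(T)&\le\max\{t_i,\beta y_i\}+\eta_i\quad\text{if }c_i\notin T.\label{eq:l2}
\end{align}
A set is \emph{safe} for $i$ if all its proper subsets are light for her. It is \emph{weakly safe} if the same holds with $t_i$ in place of $u_i$ in \eqref{eq:l1}. Inequality \eqref{eq:l1} gives approximate EFX, whereas \eqref{eq:l2} allows us to lower an agent later on.

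We maintain the following invariants.
\begin{itemize}
\item[(I1)] For all $i$, we have $v_i(A_i)\ge u_i$ and $y_i\le u_i\le t_i$. Moreover, either $t_i\ge\beta y_i$, or $i$ is active and $\gamma_i\le\delta t_i$.
\item[(I2)] Each bundle consists of one core and some goods of $P$, and each core is used once. A waiting agent holds her own core.
\item[(I3)] Every bundle is safe for every agent.
\item[(I4)] If $j$ is lowered, then $R_j$ contains $c_j$ and the core of $A_j$, and
\[
R_j-c_j\subseteq A_j,\qquad v_j(R_j)>\beta t_j-\eta_j .
\]
The set $R_j$ is weakly safe for $j$ and for the agents ahead of her in $Q(c_j)$. It is safe for all other agents.
\end{itemize}

\begin{lemma}\label{lem:ineq}
Suppose that $e_i:=t_i-\beta y_i\ge0$. Then
\[
r_i\ge y_i,\qquad \beta r_i\ge t_i+\eta_i+e_i,\qquad \beta t_i-\eta_i\ge t_i+\delta e_i .
\]
\end{lemma}

\begin{proof}
By (F1) we have $\gamma_i\le y_i$, so $r_i\ge2y_i-y_i=y_i$. Multiplying the second inequality of (F1) by $\beta$ gives $\beta\gamma_i+\eta_i\le\beta y_i$. Hence
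\[
\beta r_i=2t_i-\beta\gamma_i\ge2t_i-\beta y_i+\eta_i=t_i+\eta_i+e_i .
\]
Finally, $\eta_i\le\gamma_i$ implies $(1+\alpha)\eta_i\le y_i$, so $\eta_i\le\beta\delta y_i$ by \eqref{eq:id}. Therefore $\beta t_i-\eta_i\ge t_i+\delta t_i-\delta\beta y_i=t_i+\delta e_i$.
\end{proof}

In particular, (I1) implies $y_i\le\tau_i\le t_i$ for every agent.

\begin{lemma}\label{lem:light}
Assume (I1). A set $T$ is light for $i$ in each of the following cases.
\begin{itemize}
\item[(a)] $v_i(T)\le\max\{t_i,\beta y_i\}$.
\item[(b)] For the current good $g$, the queue $Q(g)$ is empty, $i\notin W$, and $v_i(T-g)\le\tau_i$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), inequality \eqref{eq:l2} is immediate, and $\beta y_i\le\beta u_i$ by (I1). It remains to see that $t_i\le\beta u_i$. This is clear for active and waiting agents, and it follows from Lemma \ref{lem:ineq} for lowered ones.

For (b), if $c_i\notin T$, then either $g\notin T$ or $v_i(g)\le\eta_i$, which gives \eqref{eq:l2}. For \eqref{eq:l1}, we check that $\tau_i+v_i(g)\le\beta u_i$.
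\begin{itemize}
\item If $i$ is waiting, the sum is at most $\beta y_i+\kappa_i\le\beta(v_i(H_i)+\kappa_i)$, because $i\notin W$.
\item If $i$ is lowered, then $g\ne c_i$, because $Q(g)$ is empty. The sum is at most $t_i+\eta_i\le\beta r_i$.
\item If $i\in L$, the sum equals $r_i+\gamma_i=\beta t_i$.
\item If $i$ is active and $\gamma_i\le\delta t_i$, the sum is at most $t_i+\delta t_i=\beta t_i$.
\item Otherwise $i$ is active, $t_i\ge\beta y_i$ and $g\ne c_i$. The sum is at most $t_i+\eta_i\le\beta t_i$, by Lemma \ref{lem:ineq}.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:special}
Assume the invariants hold at the start of Step 4, and let $B$ be a special bundle with claimant $j$. At that moment, $Z_B$ is safe for every agent, and $v_j(Z_B)>\beta t_j-\eta_j$.
\end{lemma}

\begin{proof}
In Step 4, both $Q(g)$ and $W$ are empty. If $S_B$ is not the core, then $S_B-h$ is unblocked by minimality, and $Z_B$ is safe by Lemma \ref{lem:light}(b).

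Suppose that $S_B$ is the core, and take an agent $i$ and a set $T\subsetneq Z_B$. If $g\notin T$, then $v_i(T)\le v_i(B)\le t_i$, and Lemma \ref{lem:light}(a) applies. If $g\in T$, then $T-g$ is a proper subset of a core. By (F2) we get $v_i(T-g)\le y_i\le\tau_i$, and Lemma \ref{lem:light}(b) applies.

For the last claim, recall that $c_j=g$ and $v_j(S_B)>r_j$. A removed good $h$ lies in $P-c_j$, so $v_j(Z_B)>r_j-\eta_j+\gamma_j=\beta t_j-\eta_j$.
\end{proof}

\begin{lemma}\label{lem:inv}
The invariants hold throughout the algorithm, and every activation strictly increases the threshold of the activated agent.
\end{lemma}

\begin{proof}
Initially, (I1) follows from (F1), (F3) and (F4). Invariant (I3) follows from (F2), and the other two are trivial.

We make two general observations. First, safety passes to subsets, and it is preserved when $t_i$ or $u_i$ increases. Second, consider activating an agent with $v_i(A_i)>t_i$. This preserves (I1), and every set that was safe or weakly safe for her is safe afterwards. We now examine the four steps.

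\smallskip
\noindent\textbf{Case 1:} Step 1 is executed.

\noindent The set $R_j$ is available, since $R_j-g\subseteq A_j$. Its value to $j$ exceeds $\beta t_j-\eta_j\ge t_j$. Nobody is ahead of $j$ in the queue, so $R_j$ is safe for everyone after her activation.

\smallskip
\noindent\textbf{Case 2:} Step 2 is executed.

\noindent The guarantee of $k$ increases, and (I1) is preserved. We show that every $T\subsetneq H_k+g$ is light for every agent $i$, already before the update. If $g\notin T$, this follows from (F4) and Lemma \ref{lem:light}(a). If $g\in T$, then $v_i(T-g)\le y_i\le\tau_i$ by (F2), so Lemma \ref{lem:light}(b) covers all $i\notin W$.

Now let $i\in W$. If $c_i\notin T$, then $v_i(T)\le y_i+\eta_i$, which gives \eqref{eq:l2}. If $T=\{g\}$, then \eqref{eq:l1} holds because $\gamma_i\le y_i$. Otherwise $|H_k|=2$ and $T=\{x,g\}$ for some $x\in H_k$. Since $k\preceq i$, condition (F5) gives $v_i(T)\le\beta v_i(H_i)\le\beta u_i$.

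\smallskip
\noindent\textbf{Case 3:} Step 3 is executed.

\noindent The enlarged bundle is safe by Lemma \ref{lem:light}(b), and the other invariants are unaffected.

\smallskip
\noindent\textbf{Case 4:} Step 4 is executed.

\noindent An agent who takes an ordinary bundle values it above her threshold. Every participant who was waiting or lowered is of this kind, so she is activated. Agents who remain waiting or lowered keep their bundles. This settles rotations.

Suppose now that the cycle has special bundles, and put $a=1$ if there is no conflict. The agent who takes $Z_a$ values it above her threshold. Indeed, if there is no conflict, then $v_{j_1}(Z_1)>\beta t_{j_1}-\eta_{j_1}\ge t_{j_1}$, and otherwise $v_{j_b}(Z_a)>\beta r_{j_b}\ge t_{j_b}$.

Before any guarantee is changed, all new bundles and new reserves are safe for everyone. They are either subsets of old bundles, or covered by Lemma \ref{lem:special}. That lemma also gives the value bound in (I4). It remains to consider an agent $j=j_s$ with $s\in I$, whose guarantee drops from $t_j$ to $r_j$. She satisfies (I1), since $v_j(S_s)>r_j\ge y_j$. Inequality \eqref{eq:l2} does not involve her guarantee, so we only have to recheck \eqref{eq:l1}.
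\begin{itemize}
\item Bundles other than $Z_a$ do not contain $g=c_j$. Neither do the older reserves, because $g$ was unallocated and $Q(g)$ was empty. By \eqref{eq:l2} and Lemma \ref{lem:ineq}, the proper subsets of all these sets are worth at most $t_j+\eta_j\le\beta r_j$ to her.
\item For $a\le p<s$, the pair $(p,s)$ is not a conflict, either because there is none or by the minimality of $b-a$. Hence $v_j(Z_p)\le\beta r_j$. This covers $Z_a$ and the reserves of the agents ahead of $j$.
\item Her own reserve, and the reserves of the agents behind her, only need to be weakly safe for her. They are, because they were safe when her guarantee was $t_j$.\qedhere
\end{itemize}
\end{proof}

\subsection{Running time}

Since goods can be taken back, termination needs an argument. We say that an agent is \emph{promoted} when she takes her reserve in Step 1, or takes the set containing $g$ in Step 4.

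\begin{lemma}\label{lem:promotions}
Each agent is promoted $O(m^2\log m)$ times.
\end{lemma}

\begin{proof}
Fix an agent $i$. Her excess $e_i=t_i-\beta y_i$ never decreases. Just before a promotion she is lowered or belongs to $L$, so $e_i\ge0$ by (I1). Her new threshold strictly exceeds $\beta t_i-\eta_i$ or $\beta r_i$. By Lemma \ref{lem:ineq}, both are at least $t_i+\delta e_i$. Thus the new excess is strictly larger than $\beta e_i$, and in particular it is positive.

Let $p=m+1$, and let $D=O(m\log m)$ be an integer with $\beta^D>p\cdot p!$. Suppose that $i$ is promoted more than $pD$ times. Let $\varepsilon_k$ be her excess right after promotion number $kD+1$, for $k=0,\dots,p$. Then $\varepsilon_0>0$ and $\varepsilon_k>p\cdot p!\cdot\varepsilon_{k-1}$ for $k\ge1$.

Each $\varepsilon_k$ is the value of a bundle minus $\beta y_i$. Hence $\varepsilon_k=z_k\cdot\xi$, where $z_k\in\{-1,0,1\}^p$ and the fixed vector $\xi$ lists her $m$ values and $\beta y_i$. The $p+1$ vectors $z_k$ are linearly dependent. By Cramer's rule, $\sum_k\lambda_kz_k=0$ for some integers $\lambda_k$, not all zero, with $|\lambda_k|\le p!$. Let $k$ be the largest index with $\lambda_k\ne0$. Since $\varepsilon_0>0$, we have $k\ge1$, and
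\[
\varepsilon_k\le p!\sum_{\ell<k}\varepsilon_\ell\le p\cdot p!\cdot\varepsilon_{k-1},
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:completion}]
Step 2 strictly increases $\kappa_k$ to the value of a good, and no agent returns to the waiting state. Hence it is executed at most $nm$ times. Step 1, and every execution of Step 4 that is not a rotation, promotes an agent. By Lemma \ref{lem:promotions}, there are $O(nm^2\log m)$ iterations of these three kinds. No other iteration takes goods back, so Step 3 is executed $O(nm^3\log m)$ times.

During consecutive rotations the collection of bundles is fixed. Each rotation strictly raises some agent's threshold to her value for one of these $n$ bundles. There are therefore at most $n^2$ consecutive rotations, and $O(n^3m^3\log m)$ iterations in total. Each iteration takes $O(nm)$ operations. In particular, $S_B$ is found in one pass, by deleting each non-core good whose deletion leaves a blocked set.

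At termination every good is allocated. By (I3) and (I1), we have $v_i(A_j-h)\le\beta u_i\le\beta v_i(A_i)$ for all $i,j$ and all $h\in A_j$.
\end{proof}

\section{Computing a seed}\label{sec:seed}

We now show that every instance has a seed. The idea is to let agents exchange their cores for small sets of leftover goods, while their levels rise. If a set is worth more than $\beta y_j$ to some agent $j$, we give it to her, and her level stays a factor $\beta$ below its value. If there is no such agent, the set satisfies (F4), and its new owner can be open.

In this section, $P$ denotes the current set of leftover goods. A good $x$ is \emph{cheap} if $v_i(x)\le y_i$ for all $i\in N$. To match (F1), we define
\[
w_i(\emptyset)=0,\qquad w_i(\{a\})=v_i(a),\qquad
w_i(\{a,b\})=v_i(a)+\alpha v_i(b)\quad\text{if }v_i(a)\ge v_i(b).
\]
Each agent is labeled \emph{open}, \emph{rich} or \emph{anchored}. An open agent $i$ with two goods \emph{covets} a good $x$ if $v_i(x)\ge2\delta y_i$ and she strictly prefers $x$ to each of her own goods. The \emph{covet graph} has the open agents with two goods as its vertices. It has an edge $i\to k$ if $i$ covets a good of $H_k$.

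\begin{algorithm}
\caption{Computing a seed}\label{alg:seed}
Initially every agent is open, with $H_i=\emptyset$ and $y_i=0$. Repeatedly apply the first applicable rule below. Goods that are no longer held by anyone return to $P$.
\begin{enumerate}
\item If $w_i(S)>y_i$ for some agent $i$ and some $S\subseteq P$ with $|S|\le2$, choose such $i$ and $S$ with $|S|$ minimum.
\begin{enumerate}
\item If $v_j(S)>\beta y_j$ for some agent $j$, set $H_j=S$ and $y_j=\alpha v_j(S)$, and label $j$ rich.
\item Otherwise, set $H_i=S$ and $y_i=w_i(S)$, and label $i$ open.
\end{enumerate}
\item If an open agent $i$ with two goods has $v_i(a)+v_i(g)>\beta y_i$ for some $a\in H_i$ and $g\in P$, set $H_i=\{a,g\}$ and $y_i=\alpha v_i(H_i)$, and label $i$ rich.
\item If an anchored agent strictly prefers some $g\in P$ to her least valuable good, replace that good with $g$.
\item If the covet graph has a simple cycle, each agent on it takes one coveted good from her successor, simultaneously. Label all these agents anchored.
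\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:seedinv}
Throughout Algorithm \ref{alg:seed}, levels never decrease, and:
\begin{itemize}
\item[(i)] $v_i(H_i)\ge y_i$ for all $i$, and both goods of every two-good core are cheap;
\item[(ii)] if $i$ is open, then $y_i=w_i(H_i)$ and $v_j(H_i)\le\beta y_j$ for all $j$;
\item[(iii)] if $i$ is rich, then $v_i(H_i)=\beta y_i$;
\item[(iv)] if $i$ is anchored, she holds two goods, one of which is worth at least $2\delta y_i$ to her.
\end{itemize}
The algorithm stops after $O(nm^3)$ applications of the rules.
\end{lemma}

\begin{proof}
Rules 1 and 2 strictly increase one level, and Rules 3 and 4 change no level. Hence a cheap good stays cheap, and the inequalities in (ii) persist. A two-good core is formed only when Rule 1 does not apply to any singleton, that is, when all goods of $P$ are cheap. Its goods come from $P$ or from two-good cores, so they are cheap.

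The remaining claims are immediate for Rules 1 and 2. Under Rules 3 and 4, an agent replaces one of her goods with a strictly better one. Rule 3 keeps her best good, and Rule 4 gives her a good worth at least $2\delta y_i$. This proves (i)--(iv).

Each level has the form $w_i(S)$ or $\alpha v_i(S)$ with $|S|\le2$, so it increases $O(m^2)$ times. While her level is unchanged, an agent takes part in Rule 4 at most once, since she remains anchored afterwards. In the same period she uses Rule 3 at most $m$ times. Indeed, the value of her least valuable good never decreases under that rule, so she never takes back a good that it made her discard.
\end{proof}

\begin{theorem}\label{thm:seed}
The output of Algorithm \ref{alg:seed}, with a suitable order on the open agents, is a seed.
\end{theorem}

\begin{proof}
Since Rule 1 does not apply, $\gamma_i+\alpha\eta_i\le y_i$ for all $i$. Together with Lemma \ref{lem:seedinv}, this gives (F1), (F2) and (F4), as well as (F3) for rich agents.

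Let $i$ be anchored, and let $a\ge b$ be her values for her two goods. If $a+b\ge\beta y_i$, then (F3) holds. Otherwise, by \eqref{eq:id},
\[
a\ge2\delta y_i=(1-\delta)\beta y_i>(1-\delta)(a+b),
\]
so $b<\delta(a+b)$. Since Rule 3 does not apply, $\gamma_i\le b$, and (F3) holds again.

It remains to prove (F5). The covet graph is acyclic, because Rule 4 does not apply. We put the open agents with at most one good first. They are followed by the open agents with two goods, ordered so that $i$ precedes $k$ whenever $i\to k$ is an edge.

Let $k\preceq i$ and $|H_k|=2$. Then $i$ also has two goods, and she covets no good of $H_k$. Let $a\ge b$ be her values for her own goods, so that $y_i=a+\alpha b$. Suppose that $v_i(x)+v_i(g)>\beta(a+b)$ for some $x\in H_k$ and $g\in P$. Since Rule 2 does not apply, $v_i(g)\le\beta y_i-a$. Therefore
\[
v_i(x)>\beta(a+b)-\beta(a+\alpha b)+a=a+\delta b\ge a .
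\]
Moreover, by \eqref{eq:id} and $2\alpha=\beta$,
\[
a+\delta b-2\delta y_i=(1-2\delta)a-\delta(\beta-1)b=\delta^2(a-b)\ge0 .
\]
Thus $i$ covets $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Run Algorithm \ref{alg:seed} and then Algorithm \ref{alg:complete}. By Theorems \ref{thm:seed} and \ref{thm:completion}, the result is a complete $1/\sqrt2$-EFX allocation. Each rule of Algorithm \ref{alg:seed} can be tested and applied with $O(nm)$ operations, so the total is $O(n^4m^4\log m)$.

Every number used has the form $X+Y\sqrt2$, where $X$ and $Y$ are linear combinations of one agent's input values with bounded half-integer coefficients. For rational inputs, these numbers have polynomial size, and two of them can be compared exactly by checking signs and squaring. The algorithm is therefore strongly polynomial.
\end{proof}

\section{Conclusions}

We have shown that a complete $1/\sqrt2$-EFX allocation can be computed in strongly polynomial time for every additive instance. The guarantee needs no agreement between the agents and no bound on their number, and it matches the best announced existential factor.

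We were not able to go beyond $1/\sqrt2$. Our analysis is tight for an agent with threshold $\beta y_i$ who values both a leftover good and a good of a two-good core at $y_i$. Adding the first good to that core requires $2y_i\le\beta^2y_i$. A better factor along these lines seems to require splitting cores during the completion stage. The existence of exact EFX allocations for additive valuations remains open.

\begin{thebibliography}{99}
\bibitem{AMM} H. Akrami, S. Mackenzie, A. Mayorov, K. Mehlhorn, S. Srinivas, M. Suzuki and C. Weidenbach. EFX need not exist. arXiv:2604.18216, 2026.
\bibitem{AFS} G. Amanatidis, A. Filos-Ratsikas and A. Sgouritsa. Pushing the frontier on approximate EFX allocations. EC, 2024.
\bibitem{AMN} G. Amanatidis, E. Markakis and A. Ntokos. Multiple birds with one stone: Beating 1/2 for EFX and GMMS via envy cycle elimination. \emph{Theoretical Computer Science}, 2020.
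\bibitem{CKM} I. Caragiannis, D. Kurokawa, H. Moulin, A. D. Procaccia, N. Shah and J. Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation}, 2019.
\bibitem{CGM} B. R. Chaudhury, J. Garg and K. Mehlhorn. EFX exists for three agents. \emph{Journal of the ACM}, 2024.
\bibitem{CKMS} B. R. Chaudhury, T. Kavitha, K. Mehlhorn and A. Sgouritsa. A little charity guarantees almost envy-freeness. \emph{SIAM Journal on Computing}, 2021.
\bibitem{FHL} A. Farhadi, M. Hajiaghayi, M. Latifian, M. Seddighin and H. Yami. Almost envy-freeness, envy-rank, and Nash social welfare matchings. AAAI, 2021.
\bibitem{FKW} A. Filos-Ratsikas, G. Kalantzis and F. Wang. Approximate envy-free allocations up to any $k$ goods. arXiv:2605.10371, 2026.
\bibitem{LMMS} R. J. Lipton, E. Markakis, E. Mossel and A. Saberi. On approximately fair allocations of indivisible goods. EC, 2004.
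\bibitem{MS} E. Markakis and C. Santorinaios. Improved EFX approximation guarantees under ordinal-based assumptions. AAMAS, 2023.
\bibitem{PR} B. Plaut and T. Roughgarden. Almost envy-freeness with general valuations. \emph{SIAM Journal on Discrete Mathematics}, 2020.
\bibitem{HV} V. Prakash HV. Complete 0.6477-EFX allocations in strongly polynomial time. arXiv:2611.41829, 2026. Revised under the title \emph{$1/\sqrt2$-EFX Allocations Exist}.
\bibitem{Rad} T. Radzik. Fractional combinatorial optimization. In \emph{Handbook of Combinatorial Optimization}, Kluwer, 1998.
\end{thebibliography}

\end{document}
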